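# A short proof of the Suslin hypothesis in natural models of AD⁺

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Jackson proved that ZF + AD⁺ + V = L(𝒫(ℝ)) implies the Suslin hypothesis. We give a shorter proof that uses fewer structure theorems and no case distinction. We show that, in a complete dense linear order with the countable chain condition, the points ordinal definable from a suitable parameter form a countable dense set.

## 1. Introduction

A linear order is *ccc* if every family of pairwise disjoint nonempty open intervals is countable. The Suslin hypothesis, SH, says that every complete dense ccc linear order without endpoints is separable.

Friedman and Shelah showed that there is no Borel counterexample. Harrington, Marker and Shelah [HMS] strengthened this to a dichotomy for Borel orders. Foreman [F] asked whether SH holds in L(ℝ) under determinacy. The answer is the main theorem of [CJ].

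**Theorem 1 (Chan–Jackson).** *ZF + AD⁺ + V = L(𝒫(ℝ)) proves SH. In particular, if L(ℝ) ⊨ AD, then L(ℝ) ⊨ SH.*

### The previous proof

The only earlier proof I know is the one in [CJ]. It first proves a dichotomy for prelinear orders on ℝ, using the Vopěnka forcings on ℝ² and ℝ⁴. It then patches the resulting separating families together, in two different ways according to whether $\mathrm{AD}_{\mathbb R}$ holds. Finally it constructs a Suslin tree on ω₁ and shows that there is no such tree.

Besides classical consequences of AD, that proof quotes five structure theorems:

1. ordinal definable sets of reals have ordinal definable ∞-Borel codes;
2. the ultrapower of the ordinals by Martin's measure is wellfounded;
3. if $\mathrm{AD}_{\mathbb R}$ fails, then V = L(J,ℝ) for some set of ordinals J;
4. if $\mathrm{AD}_{\mathbb R}$ holds, then every set is ordinal definable from a countable set of ordinals;
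5. if $\mathrm{AD}_{\mathbb R}$ holds, then $\mathcal P_{\omega_1}(\lambda)$ carries a unique normal fine measure for each λ < Θ.

### What is new

The contribution of this paper is a new proof of Theorem 1. It uses (1), but none of (2)–(5), and no trees.

A *segment* of a linear order is a closed interval [a,b] with a < b. A family of segments is *linked* if any two of its members meet. The order is *thin* if it has no family $\langle I_z:z\in2^\omega\rangle$ of pairwise disjoint segments. We deduce Theorem 1 in a few lines from the following statement.

**Theorem 2.** *Assume ZF + AD⁺ + V = L(𝒫(ℝ)). For every thin linear order Λ there is a set of ordinals S such that Λ is $\mathrm{OD}_S$ and every segment of Λ belongs to an $\mathrm{OD}_S$ linked family.*

There are two main simplifications.

- Two segments meet exactly when one contains the left endpoint of the other. Applied to generic segments, this replaces the proof of the dichotomy by one density argument (Lemma 1).
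- Two elementary observations (Lemmas 3 and 4) carry the argument from reals to arbitrary sets. They replace (3), (4), (5) and the division into cases.

### Sources of the ideas

The combination of Vopěnka forcing with Martin's measure comes from Woodin and Hjorth; see [H] and [C, §8]. Comparing ordinal indices modulo a measure, as in Lemma 2, also occurs in [CK] and [CJ].

Comparing two generics through a third is familiar from proofs of Silver's dichotomy. It appears in Woodin's argument for the Solovay model [CJ, §5] and in [ST]. Projecting Martin's measure onto countable sets is classical, and Lemmas 3 and 4 may well be folklore. The last step of the proof is Sierpiński's colouring, and [ST] uses the same partition relation for a basis theorem for linear orders.

## 2. Conventions and quoted facts

We work in ZF + AD⁺ + V = L(𝒫(ℝ)), with ℝ = $\omega^\omega$. This theory holds in L(ℝ) whenever AD does; see [L].

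A set is $\mathrm{OD}_p$ if it is definable from ordinals and the single parameter p. Elements of p are not allowed as further parameters. The class $\mathrm{OD}_p$ has a canonical enumeration by the ordinals, uniformly definable from p. The hereditarily $\mathrm{OD}_p$ sets form an inner model $\mathrm{HOD}_p$ of ZFC. A *measure* is a countably complete ultrafilter.

An *∞-Borel code* for B ⊆ ℝ is a pair (T,φ), with T a set of ordinals, such that for every real x,
$$x\in B\iff L[T,x]\models\varphi(T,x).$$
AD⁺ includes AD, $\mathrm{DC}_{\mathbb R}$, and the assertion that every set of reals has such a code. Since V = L(𝒫(ℝ)), every set is ordinal definable from a set of reals. Passing to a code gives:

(∗) *Every set is ordinal definable from a set of ordinals.*

We use four classical consequences of AD + $\mathrm{DC}_{\mathbb R}$; see [K, §§27–28] and [L].

- Every wellorderable family of subsets of a countable set is countable.
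- (Solovay) ω₁ is measurable, and hence $\omega_1\to(\omega_1)^2_2$.
- (Martin) The cones generate a measure μ on the Turing degrees.
- (Wadge, Martin–Monk) Write C ≼ B if C is a continuous preimage of B or of ℝ∖B. Then ≼ is a prewellordering of 𝒫(ℝ).

The one further fact about determinacy that we quote is item (1) above.

**Woodin's theorem** [CK, Theorem 3.4]. *Assume AD⁺ + V = L(𝒫(ℝ)). If S is a set of ordinals, then every $\mathrm{OD}_S$ set of reals has an $\mathrm{OD}_S$ ∞-Borel code.*

Finally we recall **Vopěnka's construction** [J, Theorem 15.46]. Let A be a nonempty $\mathrm{OD}_p$ set of reals. Order its nonempty $\mathrm{OD}_p$ subsets by inclusion. The canonical enumeration identifies this poset with a poset $\mathbb P\in\mathrm{HOD}_p$. Let τ be the name for a real such that each nonempty set {y ∈ A : y(n) = m} forces τ(n) = m.

For each x ∈ A, the conditions containing x form an $\mathrm{HOD}_p$-generic filter $h_x$, and $\tau[h_x]=x$. Indeed, the members of a dense set in $\mathrm{HOD}_p$ cover A. Otherwise the uncovered part would be a condition with no extension in that dense set.

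## 3. Four lemmas

Fix a thin linear order Λ, and let 𝓘 be its set of segments. Call a segment **p-good** if it belongs to an $\mathrm{OD}_p$ linked family. For F : ℝ → 𝓘, put
$$B_F=\{x\oplus y:\ \min F(x)\in F(y)\}.$$

**Lemma 1.** *Suppose that F : ℝ → 𝓘 is $\mathrm{OD}_p$ and that $B_F$ has an $\mathrm{OD}_p$ ∞-Borel code. If x belongs to a countable $\mathrm{OD}_p$ set of reals A, then F(x) is p-good.*

*Proof.* Let $H=\mathrm{HOD}_p$, and let ℙ and τ come from Vopěnka's construction for A. The poset ℙ is a wellorderable family of subsets of A, so it is countable. For the same reason, any inner model of ZFC containing ℙ has only countably many subsets of ℙ and of ℙ×ℙ.

For an H-generic filter g ⊆ ℙ, write $I_g=F(\tau[g])$. The code for $B_F$ lies in H. So, for mutually generic g and h, the assertion "$\min I_g\in I_h$" is expressed in H[g×h] by a fixed formula using this code, and the forcing theorem applies to it. In H define
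$$D=\{q\in\mathbb P:\ \text{for some } r\in\mathbb P,\ \ (r,q)\Vdash \min I_{\dot g}\in I_{\dot h}\}.$$

*The set D is dense.* Given s ∈ ℙ, take pairwise mutually generic filters $\langle g_z:z\in2^\omega\rangle$ containing s. These come from the usual Cantor scheme: choose conditions $s_t\le s$ for $t\in2^{<\omega}$, decreasing along branches, so that for distinct t,u of length n the pair $(s_t,s_u)$ lies in the first n dense open subsets of ℙ×ℙ in H.

By thinness, $I_{g_z}$ meets $I_{g_w}$ for some z ≠ w. Name these two filters g and h so that $\min I_g\in I_h$. Some (r,q) ∈ g×h with q ≤ s forces this, and then q ∈ D.

*For q ∈ D, the family $\mathcal F_q=\{I_h: h\text{ is }H\text{-generic and }q\in h\}$ is linked.* Let r witness that q ∈ D, and let h and h′ be H-generic filters containing q. Choose a filter g containing r that is generic over both H[h] and H[h′]. This requires meeting only countably many dense sets. Both g×h and g×h′ are H-generic and contain (r,q). Hence $\min I_g\in I_h\cap I_{h'}$.

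Each $\mathcal F_q$ is $\mathrm{OD}_p$. The generic filter $h_x$ contains some q ∈ D, and so $F(x)=I_{h_x}\in\mathcal F_q$. ∎

The next lemma removes a parameter.

**Lemma 2.** *Suppose that Λ, a measure ν and a set X are $\mathrm{OD}_p$, and that X is a surjective image of ℝ. If a segment I ∈ X is (p,j)-good for ν-almost every j, then I is p-good.*

*Proof.* Let Y be the set of segments in X that are (p,j)-good for almost every j. For K ∈ Y, let $\rho_K(j)$ be the least index, in the canonical enumeration of $\mathrm{OD}_{p,j}$, of a linked family containing K. This is defined for almost every j. Put
$$K\le^*K'\iff\rho_K(j)\le\rho_{K'}(j)\ \text{ for almost every } j.$$

This is an $\mathrm{OD}_p$ total preorder on Y. By countable completeness it has no strictly descending ω-sequence. Since Y is a surjective image of ℝ, $\mathrm{DC}_{\mathbb R}$ shows that it is a prewellordering.

The equivalence class of I is therefore definable from p and its ordinal rank. If K and K′ lie in this class, then $\rho_K(j)=\rho_{K'}(j)$ for some j. So K and K′ belong to a common linked family, and they meet. Thus the class of I is an $\mathrm{OD}_p$ linked family. ∎

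The remaining two lemmas do not concern linear orders.

**Lemma 3.** *Every set a belongs to an OD set X that is a surjective image of ℝ. Moreover, there is an OD measure ν on the set of countable subsets of X such that a ∈ σ for ν-almost every σ.*

*Proof.* Since a is ordinal definable from a set of reals, a = G(B) for some B ⊆ ℝ and some OD function G on 𝒫(ℝ). The ≼-equivalence class of B is definable from its rank. So
$$X=\{G(C):C\preccurlyeq B\}$$
is OD. It is a surjective image of ℝ because continuous functions are coded by reals.

For a Turing degree d, let Γ(B,d) be the set of preimages of B and of ℝ∖B under functions ℝ → ℝ computable from d. This set is countable and contains B. Let ν be the image of μ under the map
$$d\mapsto\{G(C):C\in\Gamma(B,d)\}.$$
Then ν is a measure, and a ∈ σ for almost every σ.

If B′ is equivalent to B, then Γ(B′,d) = Γ(B,d) whenever d computes reductions in both directions. This holds on a cone, so B′ yields the same measure. Thus ν depends only on G and the class of B, and it is OD. ∎

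**Lemma 4.** *Let σ be a countable family of subsets of an ordinal κ. There is an $\mathrm{OD}_\sigma$ set of ordinals E such that every T ∈ σ is ordinal definable from E and a real.*

*Proof.* Call α,β < κ equivalent if they belong to the same members of σ. Let E code this equivalence relation by Gödel pairing.

The classes are wellordered by their least elements. They also inject into 𝒫(σ), by sending the class of α to {T ∈ σ : α ∈ T}. Hence their order type is a countable ordinal η.

Each T ∈ σ is a union of classes, so it is definable from E and a subset of η. A subset of a countable ordinal is coded by a real. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** By (∗), fix a set of ordinals S from which Λ and one of its segments are ordinal definable. (If Λ has no segments, (∗) already gives the theorem.) Let I be any segment. We show that I is S-good.

By Lemma 3, I lies in an OD surjective image of ℝ, so Lemma 2 is available for I. By (∗), I is ordinal definable from a subset T of some ordinal κ. Lemma 3, applied to T, gives an OD measure ν that concentrates on countable sets σ with T ∈ σ.

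Consider any such σ. Lemma 4, applied to σ ∩ 𝒫(κ), gives an $\mathrm{OD}_\sigma$ set of ordinals E and a real x such that I is $\mathrm{OD}_{E,x}$. Letting the real vary in the definition of I, we obtain an $\mathrm{OD}_{S,E}$ function F : ℝ → 𝓘 with F(x) = I. Where the definition does not produce a segment, F takes a fixed $\mathrm{OD}_S$ segment as its value.

By Woodin's theorem, with S and E merged into one set of ordinals, $B_F$ has an $\mathrm{OD}_{S,E}$ ∞-Borel code. Thus F and this code are both $\mathrm{OD}_{S,\sigma}$. We finish in three steps.

1. Let d be a degree that computes x. Apply Lemma 1 with p = (S,σ,d) and with A the set of reals computable from d. It shows that I is (S,σ,d)-good.
2. This holds for a cone of degrees d. By Lemma 2 for μ, I is (S,σ)-good.
3. This holds for ν-almost every σ. By Lemma 2 for ν, I is S-good. ∎

The objects E, x and F are used only to verify a property of one σ at a time, so no simultaneous choice of them is needed.

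**Proof of Theorem 1.** Let Λ be a complete dense ccc linear order without endpoints. Its segments have nonempty interiors, so Λ is thin. Take S from Theorem 2, and let Q be the set of $\mathrm{OD}_S$ points of Λ.

*Q is dense.* Every nonempty open interval contains a segment I, and I belongs to an $\mathrm{OD}_S$ linked family 𝓕. In a linked family, every left endpoint is at most every right endpoint. Hence
$$\sup\{\min K:K\in\mathcal F\}$$
exists and lies in I. This point is $\mathrm{OD}_S$.

*Q is countable.* The set Q is wellorderable. If it were uncountable, it would contain distinct points $c_\alpha$ for α < ω₁. Colour a pair α < β according to whether $c_\alpha<c_\beta$. By $\omega_1\to(\omega_1)^2_2$, we may pass to a subsequence and assume that $\langle c_\alpha:\alpha<\omega_1\rangle$ is strictly monotone. The open intervals between $c_\alpha$ and $c_{\alpha+1}$ are then nonempty and pairwise disjoint, contradicting ccc.

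So Λ is separable. ∎

## 5. Complements

These remarks are not needed for Theorem 1. They recover further results of [CJ] from the same argument.

**Orders that are images of ℝ, under AD⁺ alone.** Lemmas 1 and 2 do not use V = L(𝒫(ℝ)). Suppose that Λ is thin, has at least two points, and is a surjective image of ℝ. Let p consist of Λ, a surjection F : ℝ → 𝓘, and any ∞-Borel code for $B_F$.

By Lemma 1, each segment is (p,d)-good for a cone of d. By Lemma 2 with X = 𝓘, it is p-good. The proof of Theorem 1 now shows, from AD⁺ alone, that no counterexample to SH is a surjective image of ℝ.

**The dichotomy.** In that setting, or in the setting of Theorem 2, a thin order has a wellorderable family of downward closed sets that separates its points. To see this, associate to each linked family 𝓕 the two sets
$$\{c: c\le\min K\text{ for some }K\in\mathcal F\},\qquad\{c:c<\max K\text{ for all }K\in\mathcal F\}.$$
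Let [a,b] ∈ 𝓕. The first set contains a, and the second omits b. If neither separated a from b, there would be K,K′ ∈ 𝓕 with max K′ ≤ a < b ≤ min K. This is impossible because 𝓕 is linked. Letting 𝓕 range over the linked families ordinal definable from the fixed parameter gives the required family.

**The model L(ℝ).** Here Lemmas 3 and 4 can be omitted. Every segment is ordinal definable from a real, so it lies in the range X of an $\mathrm{OD}_S$ function F : ℝ → 𝓘. Woodin's theorem, Lemma 1, and one application of Lemma 2 then show that it is S-good.

## References

[C] W. Chan, *An introduction to combinatorics of determinacy*, arXiv:1906.04344.

[CJ] W. Chan and S. Jackson, *L(ℝ) with determinacy satisfies the Suslin hypothesis*, Adv. Math. 346 (2019), 305–328. References are to arXiv:1803.08201.

[CK] A. E. Caicedo and R. Ketchersid, *A trichotomy theorem in natural models of AD⁺*, in Set Theory and Its Applications, Contemp. Math. 533, Amer. Math. Soc., 2011, 227–258.

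[F] M. Foreman, *A Dilworth decomposition theorem for λ-Suslin quasi-orderings of ℝ*, in Logic, Methodology and Philosophy of Science VIII, North-Holland, 1989, 223–244.

[H] G. Hjorth, *A dichotomy for the definable universe*, J. Symbolic Logic 60 (1995), 1199–1207.

[HMS] L. Harrington, D. Marker and S. Shelah, *Borel orderings*, Trans. Amer. Math. Soc. 310 (1988), 293–302.

[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[K] A. Kanamori, *The Higher Infinite*, second edition, Springer, 2003.

[L] P. B. Larson, *Extensions of the Axiom of Determinacy*, University Lecture Series 78, Amer. Math. Soc., 2023.

[ST] H. Sakai and T. Tanno, *Perfect set dichotomy theorem in generalized Solovay model*, arXiv:2512.03386.
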